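\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Os}{O^{*}}
\newcommand{\expi}{{\rm ex}_{\Pi}}

\title{An extremal multigraph problem whose solution is\\ almost always transcendental}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mubayi and Terry asked for the largest product of the edge multiplicities in an $n$-vertex multigraph in which any $s$ vertices span at most $q$ edges. We solve this problem, up to a factor $e^{O(n)}$, for every $s$ and every $q\ge s^C$, where $C$ is an absolute constant. The answer is obtained by inserting logarithms into the continued fraction of a rational number attached to $(s,q)$. For about a $6/\pi^2$ proportion of these pairs we also find all extremal multigraphs when $n$ is large. As a consequence we determine the growth constant of the number of such multigraphs, and we prove that it is transcendental for almost all pairs in this range. This does not require Schanuel's conjecture.

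The proofs use a stability argument that follows the Euclidean algorithm, a reduction from products to sums over nested vertex sets, and the six exponentials theorem.
\end{abstract}

\section{Introduction}

Throughout, $\log$ denotes the natural logarithm and $[n]=\{1,\dots,n\}$. A \emph{weighted graph} $G=(V,w)$ consists of a finite set $V$ and a function $w:\binom V2\to\Z$. It is a \emph{multigraph} if $w\ge0$. We write $S(G)$ for the sum and $P(G)$ for the product of the weights, and $S(X)=S(G[X])$ for $X\subseteq V$.

\begin{definition}
Let $s\ge2$ and $q\ge0$ be integers. An \emph{$(s,q)$-graph} is a multigraph with $S(X)\le q$ for all sets $X$ of $s$ vertices. Let $F(n,s,q)$ be the family of $(s,q)$-graphs on $[n]$, and put
$$\expi(n,s,q)=\max_{G\in F(n,s,q)}P(G),\qquad \expi(s,q)=\lim_{n\to\infty}\expi(n,s,q)^{1/\binom n2}.$$
\end{definition}

Mubayi and Terry~\cite{MT1} showed that the limit exists and that it governs the number of $(s,q)$-graphs. They computed $\expi(4,15)$ and proved that it is transcendental if Schanuel's conjecture holds. Their work raises two questions. The first, now known as the Mubayi--Terry problem, is to determine $\expi(s,q)$ in general. The second, asked by Alon (see~\cite{MT1}), is whether the transcendental answer is an isolated case.

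Our main result is that
\begin{equation}\label{goal}
\expi(n,s,q)=e^{\Phi(m)\binom n2+O(n)}\qquad\text{for all $s\ge2$ and all $q\ge s^C$},
\end{equation}
where $C$ is an absolute constant, $m=m(s,q)$ is an explicit rational number, and $\Phi(m)$ is read off from a continued fraction. We deduce, with no unproved hypothesis, that $\expi(s,q)$ is transcendental for almost all pairs in this range.

The corresponding problem for sums was studied by Bondy and Tuza~\cite{BT}. F\"uredi and K\"undgen~\cite{FK} proved that the maximum of $S(G)$ over $F(n,s,q)$ is $m(s,q)\binom n2+O(n)$ whenever $q>(s-1)\binom s2$. So (\ref{goal}) is the product analogue of their theorem.

For products, earlier work has treated particular families of pairs. Let $a=\lfloor q/\binom s2\rfloor$. Mubayi and Terry~\cite{MT2} handled about $3s/2$ residues of $q$ modulo $\binom s2$. Day, Falgas-Ravry and Treglown~\cite{DFT} settled $(4,6a+3)$, some cases with $s\le7$, and the cases arising from Tur\'an graphs. They brought the constructions used below, which are implicit in~\cite{FK}, to the product problem. They conjectured that a subfamily of these is optimal for suitable $q$, and asked about the others. Falgas-Ravry~\cite{FR} confirmed infinitely many cases asymptotically. The closest work to ours is that of Falgas-Ravry, Mond, Sarkar and Souza~\cite{FMSS}. For large $a$ they proved the conjecture of~\cite{DFT} asymptotically, together with asymptotic and stability theorems for further constructions of this kind. They also found intervals of $q$, following the Tur\'an cases, on which $\expi(s,q)$ is constant, and they showed that quite different constructions can win when $a=2$. They remark that their tools could in principle treat any one further case with $a$ large, at the cost of heavy computation. To our knowledge, no formula covering all residues of $q$ had been proved, and no value $\expi(s,q)$ was known to be transcendental unconditionally.

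Several ingredients of our proof come from these papers. The greedy extension of heavy sets is from~\cite{FK}. Induction on the neighborhood of a vertex is used in~\cite{FR}, and the sum problem is used to study the product problem in~\cite{FMSS}. The main new steps are a stability theorem for sums that holds for every $m$ with polynomial losses (Theorem~\ref{sums}), and a way of deriving a sharp inequality for products from inequalities for sums (Section~\ref{secprod}).

\section{Results}

For real $m$ and an integer $k\ge1$, let
$$\ell_m(k)=\sum_{i=1}^{k-1}\lceil mi\rceil\qquad\text{and}\qquad h_m(k)=\sum_{i=1}^{k-1}(\lfloor mi\rfloor+1).$$
Following~\cite{FK}, define $m(s,q)=\min\{m: h_m(s)>q\}$. The function $m\mapsto h_m(s)$ is a right-continuous step function whose left limit at $m$ is $\ell_m(s)$. Hence $m(s,q)$ is a rational number with denominator less than $s$. If $m$ has denominator $r<s$, then $m(s,q)=m$ exactly when $\ell_m(s)\le q<h_m(s)$, and there are $\lfloor(s-1)/r\rfloor$ such $q$.

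Write $\langle c_1,\dots,c_N\rangle=1/(c_1+1/(c_2+\dots+1/c_N))$. Each rational number in $(0,1]$ has exactly one such expansion with $N$ odd and the $c_i$ positive integers. For $c>0$, let $\alpha(c)=\log(1+1/c)$.

\begin{definition}\label{W}
Given a rational number $m$, write
$$\lfloor m\rfloor+1-m=\langle k_0,d_1,k_1,\dots,d_t,k_t\rangle,\qquad b_0=\lfloor m\rfloor+1,\qquad b_j=b_{j-1}-d_j.$$
Let $W_m(n)$ be the set of weighted graphs obtained as follows. Partition $[n]$ into $k_0+\dots+k_t$ possibly empty parts, of which $k_j$ have \emph{level} $j$. A pair inside a part of level $j$ has weight $b_j-1$. A pair meeting two different parts, of levels $j\le j'$, has weight $b_j$. If $b_t\ge2$, set
$$\Phi(m)=\log b_0-\Big\langle \frac{k_0}{\alpha(b_0-1)},\ \log\frac{b_0}{b_1},\ \frac{k_1}{\alpha(b_1-1)},\ \dots,\ \log\frac{b_{t-1}}{b_t},\ \frac{k_t}{\alpha(b_t-1)}\Big\rangle.$$
\end{definition}

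For a family $\mathcal F$ of multigraphs, let $\calP(\mathcal F)$ be the set of its members with the largest product.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds. Suppose $s\ge2$, $q\ge s^C$ and $m=m(s,q)$. Then
$$\expi(n,s,q)=e^{\Phi(m)\binom n2+O(n)}\qquad\text{and}\qquad\expi(s,q)=e^{\Phi(m)}.$$
If moreover $q=\ell_m(s)$, then $\calP(F(n,s,q))=\calP(W_m(n))$ for all sufficiently large $n$.
\end{theorem}

For example, $(s,q)=(9,36a+17)$ gives $m=a+3/8$, and $5/8=\langle1,1,1,1,1\rangle$. For large $a$ the extremal multigraphs therefore have three parts, with multiplicities $a$, $a-1$ and $a-2$ inside them. The condition $q=\ell_m(s)$ holds for one $q$ per fraction, and so for a proportion $6/\pi^2+o(1)$ of the residues modulo $\binom s2$ as $s\to\infty$. The conjecture of~\cite{DFT} concerns the expansions $\langle k\rangle$ and $\langle k,d,1\rangle$ with $q=\ell_m(s)$. The construction of~\cite{MT1} for $(4,15)$ is $W_{7/3}(n)$.

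\begin{theorem}\label{count}
If $q\ge s^C$ and $m=m(s,q)$, then $|F(n,s,q)|=e^{\Phi(m+1)\binom n2+o(n^2)}$.
\end{theorem}
\begin{proof}
Let $q'=q+\binom s2$. The enumeration theorem of~\cite{MT1} states that $|F(n,s,q)|=\expi(s,q')^{(1+o(1))\binom n2}$ if $\expi(s,q')>1$. Now apply Theorem~\ref{main}, noting that $m(s,q')=m+1$.
\end{proof}

Our last theorem says that transcendental answers are the rule.

\begin{theorem}\label{trans}
Let $s\to\infty$. Uniformly over integers $a\ge s^C$, the number $\expi(s,q)$ is transcendental for all but $o(s^2)$ of the $\binom s2$ integers $q$ with $a\binom s2\le q<(a+1)\binom s2$.
\end{theorem}

If $t=0$ in Definition~\ref{W}, then $e^{\Phi(m)}=b_0(1-1/b_0)^{1/k_0}$ is algebraic. Conjecturally these are the only exceptions.

\begin{proposition}\label{schanuel}
If Schanuel's conjecture holds, then $e^{\Phi(m)}$ is transcendental whenever $t\ge1$ and $b_t\ge2$.
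\end{proposition}

\section{The construction and the Euclidean algorithm}\label{seccon}

We will need a description of $W_m(n)$ that adds one part at a time. Let $m$ be rational with denominator $r$. Put $m_1=m$ and $a_i=\lfloor m_i\rfloor$. If $m_i$ is an integer, stop and set $R=i$. Otherwise let
$$m_{i+1}=a_i+2-\frac1{m_i-a_i}.$$
The denominators $r_i$ of the $m_i$ satisfy $r_{i+1}=(m_i-a_i)r_i<r_i$, so $R\le r$. Also $a_{i+1}\le a_i$. Set $r_{R+1}=0$ and $x_i=r_i-r_{i+1}$. Then $x=(x_1,\dots,x_R)$ is a vector of positive integers with sum $r$. Define a symmetric $R\times R$ matrix $A$, with rows $A_1,\dots,A_R$, by
$$A_{ii}=a_i\qquad\text{and}\qquad A_{ij}=a_{\min(i,j)}+1\quad(i\ne j).$$
The \emph{blow-up of $A$ with size vector $u$} has parts of sizes $u_1,\dots,u_R$, and weight $A_{ij}$ on pairs with ends in parts $i$ and $j$. Let $e_1,\dots,e_R$ be the unit vectors. When $a_R\ge1$, let $L$ be the matrix $(\log A_{ij})$. The next three lemmas are computations, which we defer to the Appendix.

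\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}[(i)]
\item $W_m(n)$ is the set of blow-ups of $A$ on $[n]$.
\item $x\cdot A_i=mr$ for all $i$, and $a_1-a_R<r$.
\item If $a_R\ge1$, then $\Phi(m)$ is the maximum of $y^TLy$ over probability vectors $y$, and it is attained at a vector with positive entries.
\item Every $G\in W_m(k)$ has $S(G)\le\ell_m(k)$. Equality holds for $k=r+1$ and each size vector $x+e_j$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lattice}
Suppose $z\in\Z^R$ and $x\cdot z=mr$. Then there is a unique $\lambda\in\Z^R$ with $\sum_i\lambda_i=1$ and $A\lambda=z$. It satisfies
\begin{equation}\label{selling}
\sum_jx_j\Big((z_j-m)^2-\sum_i\lambda_i(A_{ij}-m)^2\Big)\ge\sum_j\lambda_j(\lambda_j-1),
\end{equation}
and the right side is at least $2$ unless $z$ is a row of $A$.
\end{lemma}

\begin{lemma}\label{floor}
Suppose $0<m<1$, $m'=2-1/m$, $k\ge1$ and $j=\lfloor m(k-1)\rfloor+1$. Then $h_m(k)=h_{m'}(j)+j(k-j)$.
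\end{lemma}

\section{The extremal result: a reduction in two steps}

From here to the end of Section~\ref{secprod} we fix $s\ge2$ and set $K=s^4$. We write $\Os(X)$ for a quantity of absolute value at most $s^cX$, where $c$ is an absolute constant not depending on $C$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$. They, and the meaning of ``large $n$'', may depend on $s$, $q$, $m$ and a positive lower bound for any parameter $\epsilon$ in use.

For a weighted graph $G=(V,w)$ and $v\notin X\subseteq V$, let $S_v(X)=\sum_{u\in X}w(uv)$. Define the \emph{excess} of $G$ and of $v$, and the \emph{product-degree} of $v$, by
$$E_m(G)=\sum_{uv\in\binom V2}(w(uv)-m),\qquad E_m(v)=\sum_{u\ne v}(w(uv)-m),\qquad p(v)=\prod_{u\ne v}w(uv).$$

\begin{definition}
A nonempty set $X$ is \emph{heavy} (for $m$) if $S(X)\ge h_m(|X|)$. A weighted graph is \emph{$m$-sparse} if, for some $s'$ with $2\le s'\le s$, it has no heavy set of size $s'$.
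\end{definition}

Every $(s,q)$-graph is $m(s,q)$-sparse. Heavy sets have nonnegative excess. Adding the same integer to $m$ and to all weights changes neither the heavy sets nor the excess.

The first step describes the $m$-sparse graphs whose sum is nearly maximal. It controls only the average weight in the last part.

\begin{theorem}\label{sums}
There is an absolute constant $C_0$ such that the following holds. Suppose $m$ has denominator $r<s$, $0<\epsilon\le s^{-C_0}$, and $n$ is large. Let $G$ be an $m$-sparse weighted graph on $n$ vertices with $|w-m|\le s^3+1$ and $E_m(G)\ge-\epsilon n^2$. Then there are disjoint vertex sets $V_1,\dots,V_R$ such that
\begin{enumerate}[(i)]
\item $|V_i|=(x_i/r+\Os(\epsilon^{1/4}))n$ for each $i$,
\item at most $\Os(\epsilon^{1/4})n^2$ pairs $uv$ with $u\in V_i$, $v\in V_j$ and $(i,j)\ne(R,R)$ have $w(uv)\ne A_{ij}$, and
\item $|E_{a_R}(G[V_R])|\le3\epsilon n^2$.
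\end{enumerate}
\end{theorem}

The second step uses this to treat multigraphs in which all product-degrees are large.

\begin{theorem}\label{mindeg}
Suppose $C$ is a sufficiently large absolute constant, $q\ge s^C$, $m=m(s,q)$, and $n$ is large. Let $G\in F(n,s,q)$ satisfy $\log p(v)\ge(\Phi(m)-m^{-3})n$ for every vertex $v$. Then $\log P(G)\le\Phi(m)\binom n2+O(n)$. If $q=\ell_m(s)$, then some $([n],w')\in W_m(n)$ satisfies $w\le w'$.
\end{theorem}

Since $q<h_m(s)\le(m+1)\binom s2$, the hypothesis $q\ge s^C$ gives $m\ge s^{C-2}$. In particular $a_R\ge1$ by Lemma~\ref{basic}(ii), so $\Phi(m)$ is defined.

\medskip
\noindent{\bf Proof of Theorem~\ref{main}.}
Write $\Phi=\Phi(m)$, and let $M(n)$ be the maximum of $\log P$ over $W_m(n)$. Lemma~\ref{basic}(iv) gives $W_m(n)\subseteq F(n,s,q)$. Assigning vertices to parts at random according to the vector in Lemma~\ref{basic}(iii) gives $M(n)\ge\Phi\binom n2$. Duplicating a vertex of largest product-degree in a member of $\calP(W_m(n-1))$ then gives $M(n)-M(n-1)\ge\Phi(n-2)$. Choose $n_0$ so that, for all $n\ge n_0$, Theorem~\ref{mindeg} applies and $\Phi(n-2)\ge(\Phi-m^{-3})n+1$.

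Let $n$ be large and $G\in\calP(F(n,s,q))$. Start with $H=G$. While $H$ has $k>n_0$ vertices and contains a vertex with $\log p(v)<(\Phi-m^{-3})k$, delete that vertex. The quantity $\log P(H)-M(k)$ is initially nonnegative, and each deletion raises it by at least $1$. It is bounded when $k=n_0$, so the process stops at some $k>n_0$. Theorem~\ref{mindeg} applies to the final $H$, and
$$0\le\log P(G)-M(n)\le\log P(H)-M(k)\le O(n).$$
Lemma~\ref{basic}(iii) also gives $M(n)\le\Phi\binom n2+O(n)$, so the first assertion follows. If $q=\ell_m(s)$, then Theorem~\ref{mindeg} gives $\log P(H)\le M(k)$, so no vertex was deleted. Thus $G$ lies below a member of $W_m(n)$, and by extremality it equals that member.
\qed

\section{Proof of Theorem~\ref{sums}}

We split off the parts one at a time. There may be $s-1$ of them, so we cannot afford to lose even a constant factor in $\epsilon$ at each step. We will lose only a factor $1+1/s$.

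\subsection{Bounding the excess}

The first lemma is the upper bound of F\"uredi and K\"undgen~\cite{FK}.

\begin{lemma}\label{FK}
If $G$ is an $m$-sparse weighted graph on $n$ vertices with $w\le m+K$, then $E_m(G)\le sKn$.
\end{lemma}
\begin{proof}
Suppose no $s'$-set is heavy. Single vertices are heavy, so there is a largest heavy set $X$ with $|X|<s'$. Every $v\notin X$ has $S_v(X)\le m|X|$, since otherwise $X\cup\{v\}$ is heavy. Thus deleting $X$ lowers the excess by at most $K\binom{|X|}2\le sK|X|$. Now use induction on $n$.
\end{proof}

\begin{lemma}\label{maxdeg}
Suppose $0<\epsilon<1$ and $n$ is large. If $G$ is an $m$-sparse weighted graph on $n$ vertices with $|w-m|\le K$ and $E_m(G)\ge-\epsilon n^2$, then $E_m(v)\le\Os(\sqrt\epsilon)n$ for every vertex $v$.
\end{lemma}
\begin{proof}
Add $N=\lceil\sqrt\epsilon n\rceil$ copies of $v$, and give weight $\lfloor m\rfloor-s^2K$ to all pairs among $v$ and its copies. A set of at most $s$ vertices containing such a pair has negative excess, so it is not heavy. Hence the new graph is $m$-sparse. Lemma~\ref{FK} gives $-\epsilon n^2+NE_m(v)-\Os(N^2)\le O(n)$, and the result follows.
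\end{proof}

\subsection{Splitting off one part}

\begin{lemma}\label{step}
There is an absolute constant $C_1$ such that the following holds. Suppose $0<m<1$ has denominator $r<s$, $m'=2-1/m$, $0<\epsilon\le s^{-C_1}$, and $n$ is large. Let $G$ be an $m$-sparse weighted graph on $n$ vertices with $|w-m|\le K$ and $E_m(G)\ge-\epsilon n^2$. Then there are disjoint vertex sets $Z$ and $N$ such that
\begin{enumerate}[(i)]
\item $|Z|=(1-m+\Os(\epsilon^{1/4}))n$ and $|N|=(m+\Os(\epsilon^{1/4}))n$,
\item with $\Os(\epsilon^{1/4})n^2$ exceptions, pairs inside $Z$ have weight $0$ and pairs between $Z$ and $N$ have weight $1$, and
\item $G[N]$ is $m'$-sparse and $E_{m'}(G[N])\ge-(1+1/s)\epsilon n^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose no $s'$-set is heavy, and let $\xi=\epsilon^{3/4}$. Repeatedly delete a vertex whose excess in the current graph is less than $-\xi n$. Each deletion raises the excess of the graph by at least $\xi n$, so by Lemma~\ref{FK} at most $2\epsilon^{1/4}n$ vertices are deleted. We work in the remaining graph $H$. It has $n'\ge n/2$ vertices and satisfies $E_m(H)\ge-\epsilon n^2$. Every set $X$ of $k\le s$ vertices of $H$ satisfies
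\begin{equation}\label{avg}
\sum_{v\notin X}(mk-S_v(X))\le k\xi n+s^2K\le2s\xi n.
\end{equation}
The summands are multiples of $1/r$, so they cannot all be positive. Thus some $v\notin X$ has $S_v(X)\ge mk$. Call $X$ \emph{tight} if $S_v(X)\le mk$ for all $v\notin X$. If $X$ is tight, then equality holds for some $v$, so $r$ divides $k$. By (\ref{avg}), equality then holds for all but at most $2s\xi n$ vertices $v\notin X$.

\medskip
\noindent{\bf Step 1: a small set meets all pairs of weight at least $2$.}
Let $X_0$ be a largest set of size $k_0\le s'$ that is empty or satisfies $S(X_0)>h_m(k_0)$. Then $k_0\le s'-2$, since such a set of size $s'-1$ would extend to a heavy $s'$-set. By maximality $X_0$ is tight. Suppose $u,v\notin X_0$ satisfy $S_u(X_0)=S_v(X_0)=mk_0$ and $w(uv)\ge2$. We have $h_m(2)=1$, and $h_m(k_0+2)=h_m(k_0)+2mk_0+2$ if $k_0>0$. In either case $X_0\cup\{u,v\}$ contradicts the choice of $X_0$. So some set $B$ of at most $3s\xi n$ vertices meets every pair of weight at least $2$.

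\medskip
\noindent{\bf Step 2: finding $Z$.}
Let $X$ be a largest heavy set of size $k<s'$. No $(k+1)$-set is heavy, so every heavy $k$-set is tight, and $r$ divides $k$. Every $k$-set has sum at most $h_m(k)$, since otherwise it would extend to a heavy $(k+1)$-set. As $r$ divides $k$, we have $h_m(k)=m\binom k2+k-1-k(r-1)/(2r)$. The average degree inside $X$ is therefore
$$\frac{2h_m(k)}k=mk+1-\Big(m-\frac1r\Big)-\frac2k<mk+1.$$
Remove from $X$ a vertex of degree at most $mk$. This leaves a set $Y$ with $S(Y)\ge h_m(k)-mk$.

For $v\notin Y$ put $f(v)=mk-S_v(Y)$. Since $h_m(k)\ge S(Y\cup\{v\})\ge h_m(k)-f(v)$, the integer $f(v)$ is nonnegative. Let $Z=\{v:f(v)=0\}$ and $N_0=\{v:f(v)=1\}$. For $z\in Z$ the set $Y\cup\{z\}$ is heavy, and hence tight. This means that
\begin{equation}\label{rows}
w(zv)\le f(v)\text{ for all }v\notin Y\cup\{z\},\text{ with equality for all but at most $2s\xi n$ of them.}
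\end{equation}
Applying (\ref{avg}) to $Y$ gives $\sum_vf(v)\le mn'+2s\xi n$, so $|Z|\ge(1-m)n'-3s\xi n$. In particular we can choose $z\in Z\setminus B$. By (\ref{rows}) and Step 1, only $\Os(\xi)n$ vertices have $f(v)\ge2$. The inequality $E_m(z)\ge-\xi n$ now gives $|N_0|\ge mn'-\Os(\xi)n$. Since $Z$ and $N_0$ are disjoint,
$$|Z|=(1-m)n'+\Os(\xi)n\qquad\text{and}\qquad|N_0|=mn'+\Os(\xi)n.$$

\noindent{\bf Step 3: finding $N$.}
Using (\ref{rows}), greedily choose $z_1,\dots,z_s\in Z$ with all weights between them equal to $0$. Let $N$ be the set of $v\in N_0$ with $w(z_iv)=1$ for all $i$. Then $|N_0\setminus N|\le2s^2\xi n$, so (i) and (ii) hold.

Let $j=\lfloor m(s'-1)\rfloor+1$. Since $r\le k\le s'-1$, we have $2\le j\le s'$. By Lemma~\ref{floor}, a $j$-subset of $N$ that is heavy for $m'$, together with $s'-j$ of the $z_i$, would be an $s'$-set that is heavy for $m$. Hence $G[N]$ is $m'$-sparse.

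Only $\Os(\xi)n$ vertices of $H$ lie outside $Z\cup N$. By Lemma~\ref{maxdeg}, each has excess at most $\Os(\sqrt\epsilon)n$ in $H$. Therefore
$$E_m(G[Z\cup N])\ge E_m(H)-\Os(\xi\sqrt\epsilon+\xi^2)n^2\ge-\epsilon n^2-\Os(\epsilon^{5/4})n^2.$$
By (\ref{rows}), all weights inside $Z$ are at most $0$, and all weights between $Z$ and $N$ are at most $1$. Using $m-m'=(1-m)^2/m$, we obtain
\begin{align*}
E_m(G[Z\cup N])&\le-m\binom{|Z|}2+(1-m)|Z||N|-(m-m')\binom{|N|}2+E_{m'}(G[N])\\
&=E_{m'}(G[N])-\frac{(m|Z|-(1-m)|N|)^2}{2m}+O(n).
\end{align*}
The last two displays give (iii) when $C_1$ is large enough.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{sums}.}
Let $N_1=V(G)$. Suppose that $i<R$, that $G[N_i]$ is $m_i$-sparse, and that
$$|N_i|\ge\frac n{2s}\qquad\text{and}\qquad E_{m_i}(G[N_i])\ge-(1+1/s)^{i-1}\epsilon n^2.$$
All weights are within $s^3+1+s\le K$ of $m_i$. Subtract $a_i$ from $m_i$ and from all weights, and apply Lemma~\ref{step} to $G[N_i]$ with the parameter $(1+1/s)^{i-1}\epsilon n^2/|N_i|^2$, which lies in $[\epsilon,12s^2\epsilon]$. Call the resulting sets $V_i=Z$ and $N_{i+1}=N$. Then
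$$|N_{i+1}|=\frac{r_{i+1}}{r_i}|N_i|+\Os(\epsilon^{1/4})n\qquad\text{and}\qquad|V_i|=\frac{x_i}{r_i}|N_i|+\Os(\epsilon^{1/4})n,$$
with the same implied constant at every step. Both coefficients are at most $1$, so the errors from the fewer than $s$ steps at worst add up. In particular $|N_{i+1}|=(r_{i+1}/r+\Os(\epsilon^{1/4}))n\ge n/(2s)$, and the process continues. Finally let $V_R=N_R$. Parts (i) and (ii) follow. Part (iii) follows from $(1+1/s)^s<3$, $m_R=a_R$ and Lemma~\ref{FK}.
\qed

\section{Proof of Theorem~\ref{mindeg}}\label{secprod}

Let $G=(V,w)$ be as in Theorem~\ref{mindeg}, and write $\Phi=\Phi(m)$ and $\eta=m^{-1/8}$. Since $m\ge s^{C-2}$, we may take $C$ so large that each term $\Os(\eta)$ below is smaller than any prescribed fixed power of $1/s$. We will use the expansion
\begin{equation}\label{taylor}
\log c=\log m+\frac{c-m}m-\frac{(c-m)^2}{2m^2}+\Os(m^{-3})\qquad\text{for }|c-m|\le K.
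\end{equation}

\subsection{The approximate structure}

Let $\sigma^2=r^{-2}\sum_{i,j}x_ix_j(A_{ij}-m)^2$, which is at most $s^2$. Taking $y=x/r$ in Lemma~\ref{basic}(iii), and using Lemma~\ref{basic}(ii), gives
\begin{equation}\label{philow}
\Phi\ge\log m-\frac{\sigma^2}{2m^2}-\Os(m^{-3}).
\end{equation}
The AM--GM inequality and the assumption on product-degrees now give
\begin{equation}\label{sumdeg}
E_m(v)\ge-\Os(1/m)n\qquad\text{for all }v\in V.
\end{equation}
By averaging, as in (\ref{avg}), for every set $X$ of $k<s$ vertices there is $v\notin X$ with $S_v(X)\ge\lceil mk\rceil$. Extending an arbitrary pair to an $s$-set in this way shows that $w\le\lceil m\rceil+q-\ell_m(s)\le m+s$.

Raise every weight below $\lfloor m\rfloor-s^3$ to this value. An $s$-set containing a raised pair has sum at most $m\binom s2\le q$, so the hypotheses of Theorem~\ref{mindeg} still hold. It suffices to prove the conclusions for the new multigraph. We may therefore assume that $|w-m|\le s^3+1$.

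\begin{lemma}\label{parts}
There are disjoint sets $V_1,\dots,V_R\subseteq V$ with $|V_i|=(x_i/r+\Os(\eta))n$ such that, for all $i$ and $j$, every vertex of $V_i$ has weight $A_{ij}$ to all but at most $\eta n$ of the other vertices of $V_j$.
\end{lemma}
\begin{proof}
By (\ref{sumdeg}), Theorem~\ref{sums} applies with $\epsilon=\Os(1/m)$. Let $V_1,\dots,V_R$ be the sets it provides. The average of $\log w$ over all pairs is at least $\Phi-m^{-3}$, and the average of $w-m$ is at most $o(1)$ by Lemma~\ref{FK}. Comparing (\ref{taylor}) with (\ref{philow}), we get
$$\sum_{uv}(w(uv)-m)^2\le(\sigma^2+\Os(1/m))\binom n2.$$
Inside $V_R$, write $(w-m)^2=(a_R-m)^2+2(a_R-m)(w-a_R)+(w-a_R)^2$. The three conclusions of Theorem~\ref{sums} give
$$\sum_{uv}(w(uv)-m)^2\ge\sigma^2\binom n2+\sum_{uv\subseteq V_R}(w(uv)-a_R)^2-\Os(\eta^2)n^2.$$
So only $\Os(\eta^2)n^2$ pairs inside $V_1\cup\dots\cup V_R$ disagree with $A$, now including those inside $V_R$. Discard the $\Os(\eta)n$ vertices lying in more than $\eta n$ such pairs.
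\end{proof}

\subsection{Giving every vertex a type}

\begin{lemma}\label{types}
For every $v\in V$ there is $z(v)\in\Z^R$, with entries within $K$ of $m$, such that $x\cdot z(v)=mr$ and, for each $i$, all but $\Os(\eta)n$ vertices $u\in V_i$ satisfy $w(uv)=z_i(v)$. If $v\in V_j$, then $z(v)=A_j$.
\end{lemma}
\begin{proof}
Let $z_i(v)$ be the largest value that $w(uv)$ takes for at least $3s\eta n$ vertices $u\in V_i$. There are at most $2K+1$ possible values, so $z_i(v)$ exists, and only $\Os(\eta)n$ vertices of $V_i$ give a larger value. By Lemma~\ref{parts}, $z(v)=A_j$ for $v\in V_j$.

Take the blow-up of $A$ with size vector $Nx$, and add a vertex joined to the $i$th part with weight $z_i(v)$. Each $s$-set of this graph can be embedded greedily in $G$, with the added vertex sent to $v$, because at each step there are at least $3s\eta n$ candidates and at most $s\eta n+s$ are excluded. So this graph is $m$-sparse. Its excess is at least $-O(N)$, and the added vertex has excess $(x\cdot z(v)-mr)N$. Lemma~\ref{maxdeg}, with $\epsilon$ arbitrarily small and $N$ large, shows that $x\cdot z(v)\le mr$.

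Let $D$ be the total number, over all $i$, of vertices $u\in V_i$ with $w(uv)<z_i(v)$. Then
$$E_m(v)\le\frac{x\cdot z(v)-mr}{r}\,n-D+\Os(\eta)n.$$
By (\ref{sumdeg}), the integer $x\cdot z(v)-mr$ must be $0$, and $D=\Os(\eta)n$.
\end{proof}

Let $\lambda(v)$ be the vector that Lemma~\ref{lattice} assigns to $z(v)$. Inequality (\ref{selling}) gives
$$\|\lambda(v)\|_1^2/R-1\le rK^2(1+\|\lambda(v)\|_1),$$
so $\|\lambda(v)\|_1=\Os(1)$. Say that $v$ has \emph{type $i$} if $\lambda(v)=e_i$, and that $v$ is \emph{exceptional} if $\lambda(v)$ is not one of the $e_i$. The vertices of $V_i$ have type $i$, so there are $\Os(\eta)n$ exceptional vertices. Define
$$\Delta(uv)=w(uv)-\lambda(u)^TA\lambda(v).$$

An \emph{extension} of $G$ is obtained by adding any number of new vertices of each type. A new vertex of type $i$ has weight $z_i(v)$ to each $v\in V$, and weight $A_{ij}$ to each other new vertex of type $j$. We give it the vector $\lambda=e_i$. Then $\Delta$ vanishes on every pair containing a new vertex.

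\begin{lemma}\label{copos}
Every extension of $G$ is an $(s,q)$-graph. Consequently $\sum_{uv\subseteq U}\Delta(uv)\le O(n)$, uniformly over all $U\subseteq V$.
\end{lemma}
\begin{proof}
Given an $s$-set in an extension, replace its new vertices one at a time, using a vertex of $V_i$ for a new vertex of type $i$. By Lemma~\ref{types}, all but $\Os(\eta)n$ choices preserve every weight in the set. We end with an $s$-set of $G$ having the same sum.

Given $U$, choose a positive integer $N=O(n)$ such that the vector $Nx-\sum_{v\in U}\lambda(v)$ is nonnegative, and add to $U$ the number of new vertices of each type that this vector specifies. The resulting multigraph $H$ has $Nr$ vertices, and its vectors $\lambda$ sum to $Nx$. Hence
$$S(H)=\frac{N^2}2x^TAx+\sum_{uv\subseteq U}\Delta(uv)+O(n)=m\binom{Nr}2+\sum_{uv\subseteq U}\Delta(uv)+O(n).$$
Now apply Lemma~\ref{FK} to $H$.
\end{proof}

\subsection{From sums to products}

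We now prove the first assertion of Theorem~\ref{mindeg}. Let $\iota(v)$ be the type of $v$, with $\iota(v)=1$ if $v$ is exceptional. Put $\alpha_i=\alpha(a_i)$ and $\alpha_0=0$, so that $\alpha_0\le\alpha_1\le\dots\le\alpha_R$. Give the pair $uv$ the coefficient $c(uv)=\alpha_{\min(\iota(u),\iota(v))}$. Applying Lemma~\ref{copos} to the nested sets $U_i=\{v:\iota(v)\ge i\}$ gives
\begin{equation}\label{one}
\sum_{uv}c(uv)\Delta(uv)=\sum_{i=1}^R(\alpha_i-\alpha_{i-1})\sum_{uv\subseteq U_i}\Delta(uv)\le O(n).
\end{equation}
The vector $\nu=\sum_{v\in V}\lambda(v)$ has sum $n$, and $\nu_i=(x_i/r+\Os(\eta))n>0$. So Lemma~\ref{basic}(iii) gives
\begin{equation}\label{two}
\sum_{uv}\lambda(u)^TL\lambda(v)=\tfrac12\nu^TL\nu+O(n)\le\Phi\binom n2+O(n).
\end{equation}
Define
$$\rho(uv)=\log w(uv)-c(uv)\Delta(uv)-\lambda(u)^TL\lambda(v).$$
By (\ref{one}) and (\ref{two}), it remains to show that $\sum_{uv}\rho(uv)\le0$.

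Suppose first that $u$ and $v$ have types $i\le j$. The concave function $k\mapsto\log k-\alpha_ik$ takes the same value at $a_i$ and $a_i+1$, so these points maximize it over the positive integers. Since $A_{ij}\in\{a_i,a_i+1\}$, we have $\rho(uv)\le0$.

Suppose next that $u$ is exceptional. Then $c(uv)=\alpha_1=1/m+\Os(m^{-2})$ for every $v$. The entries of $\lambda(u)$ and of $\lambda(v)$ sum to $1$, so (\ref{taylor}) gives
$$\rho(uv)=\Big(\frac1m-\alpha_1\Big)\Delta(uv)-\frac1{2m^2}\Big((w(uv)-m)^2-\sum_{i,j}\lambda_i(u)\lambda_j(v)(A_{ij}-m)^2\Big)+\Os(m^{-3}).$$
As $\Delta(uv)=\Os(1)$, this is always $\Os(m^{-2})$. For all but $\Os(\eta)n$ vertices $v$, there is $j$ with $v\in V_j$ and $w(uv)=z_j(u)$. For these $v$ we have $\Delta(uv)=0$ and $\lambda(v)=e_j$. Therefore
\begin{align*}
&\sum_{v\text{ not exceptional}}\rho(uv)+\sum_{v\ne u\text{ exceptional}}|\rho(uv)|\\
&\qquad\le-\frac n{2rm^2}\sum_jx_j\Big((z_j(u)-m)^2-\sum_i\lambda_i(u)(A_{ij}-m)^2\Big)+\Os(\eta)\frac n{m^2}.
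\end{align*}
By Lemma~\ref{lattice}, this is at most $(-1/r+\Os(\eta))n/m^2$, which is negative. Summing over the exceptional $u$ shows that $\sum_{uv}\rho(uv)\le0$, as required.

\subsection{The exact result}

Assume now that $q=\ell_m(s)$. Given $k$ vertices in an extension, consider the total weight sent to them by a further new vertex of type $i$. Its average over $i$, with probabilities $x_i/r$, is $mk$. So some type sends at least $\lceil mk\rceil$. Since $r+1\le s$, Lemma~\ref{copos} now implies that
\begin{equation}\label{small}
\text{every $(r+1)$-set in an extension of $G$ has sum at most $\ell_m(r+1)$.}
\end{equation}

Suppose $v$ is exceptional, and let $z=z(v)$. There is $i$ with $z_i\le a_i$, since otherwise $x\cdot z>x\cdot A_R=mr$. As $z\ne A_i$ and $x\cdot(z-A_i)=0$, there is $j$ with $z_j>A_{ij}$. Take new vertices forming the blow-up with size vector $x+e_j$, whose sum is $\ell_m(r+1)$ by Lemma~\ref{basic}(iv). Replacing one vertex of type $i$ by $v$ changes the sum by
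$$(z-A_i)\cdot(x+e_j-e_i)=(z_j-A_{ij})-(z_i-a_i)>0.$$
This contradicts (\ref{small}), so no vertex is exceptional.

Finally, suppose $u$ and $v$ have types $i$ and $j$, possibly equal, and $w(uv)>A_{ij}$. The blow-up with size vector $x+e_j$ contains two distinct vertices of types $i$ and $j$. Replacing them by $u$ and $v$ again contradicts (\ref{small}). Hence $G$ lies below the blow-up of $A$ whose parts are the types. This completes the proof of Theorem~\ref{mindeg}.
\qed

\section{Proofs of Theorem~\ref{trans} and Proposition~\ref{schanuel}}

Let $\calL$ be the $\Q$-vector space of real numbers whose exponentials are algebraic. We use two classical results (see~\cite{Lang}). The \emph{Gelfond--Schneider theorem} says that the ratio of two nonzero elements of $\calL$ is rational or transcendental. The \emph{six exponentials theorem} implies that if $\theta$ is an irrational real number and $y_1,y_2,y_3\in\calL$ are linearly independent over $\Q$, then some $\theta y_i$ is not in $\calL$.

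\begin{lemma}\label{four}
Suppose $\theta>0$ is irrational and $c,c'$ are real with $c'\ne0$. Then $\psi(k)=c+c'/(k+\theta)$ lies in $\calL$ for at most four positive integers $k$.
\end{lemma}
\begin{proof}
Suppose $\psi(n_1),\dots,\psi(n_5)\in\calL$, with the $n_i$ distinct. The vectors $u\in\Q^5$ with $\sum u_i=\sum n_iu_i=0$ form a space of dimension three. For such $u$, let
$$y(u)=\sum_iu_i\psi(n_i)=c'\sum_i\frac{u_i}{n_i+\theta},\qquad\text{so that}\qquad\theta y(u)=-\sum_in_iu_i\psi(n_i).$$
Both numbers lie in $\calL$. Some $y(u)$ is nonzero, because $k\mapsto1/(k+\theta)$ is strictly convex. So $\theta$ is transcendental, by the Gelfond--Schneider theorem. The five numbers $1/(n_i+\theta)$ are then linearly independent over $\Q$, and the $y(u)$ span a space of dimension three. This contradicts the six exponentials theorem.
\end{proof}

We cannot check the irrationality of $\theta$ directly in our application. We get around this by varying a second partial quotient.

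\begin{lemma}\label{grid}
In Definition~\ref{W}, suppose $b_t\ge2$ and $d_{j+1}=1$. Fix $b_0$ and all partial quotients other than $k=k_j$ and $k'=k_{j+1}$. For each positive integer $\Lambda$, at most $6\Lambda$ pairs with $\Lambda\le k,k'<2\Lambda$ give $\Phi(m)\in\calL$.
\end{lemma}
\begin{proof}
Let $b=b_{j+1}$, $\beta=\alpha(b)$ and $\beta'=\alpha(b-1)$. Note that $\beta=\alpha(b_j-1)=\log(b_j/b_{j+1})$. The ratio $\gamma=\beta'/\beta$ is irrational, since $b^{u+v}=(b-1)^u(b+1)^v$ has no solution in positive integers $u,v$. The continued fraction defining $\Phi(m)$ shows that
$$\Phi(m)=c_1+\frac{c_2}{\omega+c_3},\qquad\text{where}\qquad\omega=\frac k\beta+\frac1{\beta+1/(k'/\beta'+c_4)}.$$
Here $c_1,\dots,c_4$ do not depend on $k$ or $k'$, and $c_2\ne0$ and $c_3,c_4\ge0$. Thus $\Phi(m)=c_1+\beta c_2/(k+\theta(k'))$, where
$$\theta(k')=\beta c_3+1-\frac\gamma{k'+\tau}>0\qquad\text{and}\qquad\tau=\gamma+\beta'c_4.$$
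Suppose $\theta(k')$ is rational for three values $n_1,n_2,n_3$ of $k'$. Taking differences, $\gamma/((n_1+\tau)(n_i+\tau))$ is rational for $i=2,3$. Then $(n_2+\tau)/(n_3+\tau)$ is rational, hence so is $\tau$, and hence so is $\gamma$. This is a contradiction. So at most two values of $k'$ make $\theta(k')$ rational, and they contribute at most $2\Lambda$ pairs. By Lemma~\ref{four}, the other values contribute at most $4\Lambda$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{trans}.}
In this proof asymptotic notation refers to $s\to\infty$ and is uniform in $a$. The integers $q$ in question are those with $\lfloor m(s,q)\rfloor=a$. Each gives a fraction $a+1-m\in(0,1]$ with denominator $r<s$, and each such fraction arises from at most $s/r$ integers $q$. By separating the cases $r\le\sqrt\delta s$ and $r>\sqrt\delta s$, we see that any $\delta s^2$ fractions account for at most $2\sqrt\delta s^2$ integers $q$. By Theorem~\ref{main}, it suffices to show that $\Phi(m)\in\calL$ for only $o(s^2)$ fractions.

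Let $\Lambda=\lceil(\log s)^{0.4}\rceil$. Call a fraction \emph{rich} if, for some $j$, we have $d_{j+1}=1$ and $\Lambda\le k_j,k_{j+1}<2\Lambda$.

We first count rich fractions with $\Phi(m)\in\calL$. Define the denominator of a sequence of positive integers to be that of its continued fraction, with value $1$ for the empty sequence. Denominators are supermultiplicative under concatenation, and at most $2u$ sequences have denominator $u$. If the sequences before and after the block $k_j,1,k_{j+1}$ have denominators $u$ and $v$, then $uv\le s/\Lambda^2$. The number of choices for these two sequences is at most
$$\sum_{uv\le s/\Lambda^2}4uv=O(s^2\Lambda^{-4}\log s).$$
By Lemma~\ref{grid}, the number of rich fractions with $\Phi(m)\in\calL$ is $O(s^2\Lambda^{-3}\log s)=o(s^2)$.

It remains to show that all but $o(s^2)$ fractions are rich. Let $c_1,c_2,\dots$ be the partial quotients of a uniformly random real number in $(0,1)$. Conditionally on $c_1,\dots,c_{i-1}$, the probability that $c_i=k$ lies between $1/(3k^2)$ and $2/k^2$ (see~\cite[\S12]{Kh}). Let $N=4\lceil(\log s)^{0.9}\rceil$. The probability that no $i<N/4$ has $c_{4i+2}=1$ and $\Lambda\le c_{4i+1},c_{4i+3}<2\Lambda$ is at most $\exp(-\Omega(N/\Lambda^2))=o(1)$. The denominator of $c_1,\dots,c_N$ is at most $\prod_i(c_i+1)$, whose logarithm has expectation $O(N)$. By Markov's inequality, it exceeds $s^{1/3}$ with probability $o(1)$.

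Each sequence $c_1,\dots,c_N$ avoiding these two events determines an open interval in which every fraction is rich. There are at most $s^{2/3}$ such intervals, and their total length is $1-o(1)$. Their complement in $(0,1]$ therefore contains at most $\sum_{r<s}(o(1)r+s^{2/3}+1)=o(s^2)$ fractions with denominator less than $s$.
\qed

\medskip
\noindent{\bf Proof of Proposition~\ref{schanuel}.}
Schanuel's conjecture implies that elements of $\calL$ that are linearly independent over $\Q$ are algebraically independent. Suppose $\Phi(m)\in\calL$. For each prime $\wp\le a_1+1$, replace $\log\wp$ by a variable $X_\wp$. This turns each $\log c$ with $1\le c\le a_1+1$ into a linear form $\log_Xc$, the matrix $L$ into a matrix $L_X$, and $\Phi(m)$ into a rational function $\Phi_X$ over $\Q$. Let $X^0=(\log\wp)_\wp$. Since $\Phi(m)\in\Q(X^0)$, the conjecture forces $\Phi(m)$ to be a rational linear combination of the $\log\wp$. These are algebraically independent, so $\Phi_X$ is linear in $X$.

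For $X$ near $X^0$, the proof of Lemma~\ref{basic}(iii) shows that $\Phi_X=\max_yy^TL_Xy$. Let $y$ be a positive maximizer at $X^0$. The linear function $\Phi_X-y^TL_Xy$ has a local minimum of $0$ at $X^0$, so it vanishes identically. Thus $y$ is an interior maximizer for all $X$ near $X^0$, and the entries of $L_Xy$ are all equal. By linearity they are equal for every $X$.

As $t\ge1$, there is $i$ with $a_i>a_{i+1}$. Let $Y=\sum_{j>i}y_j$. Comparing entries $i$ and $i+1$ of $L_Xy$ gives
$$(y_i-Y)\log_X(a_i+1)+y_{i+1}\log_Xa_{i+1}+(Y-y_{i+1})\log_X(a_{i+1}+1)=y_i\log_Xa_i.$$
At $X=X^0$, the second and third terms sum to less than $Y\log a_i$, so $y_i>Y$. Now let $X$ be the unit vector of a prime dividing $a_i+1$. The left side is positive and the right side is zero, a contradiction.
\qed

\section{Concluding Remarks}

We have not tried to optimize $C$, and Theorem~\ref{main} says nothing when $q<s^C$. Some lower bound on $q$ is needed. For $s\ge4$ and $m=a+1/(s-1)$, the expansion in Definition~\ref{W} is $\langle1,s-3,1\rangle$, so $\Phi(m)$ is defined only when $a\ge s-2$. Thus the threshold has order at least $s^3$. We expect this to be the truth.

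\begin{conjecture}
There is an absolute constant $c$ such that the conclusions of Theorem~\ref{main} hold whenever $q\ge cs^3$.
\end{conjecture}

Theorem~\ref{trans} does not name a particular pair with a transcendental answer, but the method comes close to doing so. By~\cite{MT1} and~\cite{FR}, $\expi(4,15)=3e^{-y_1}$ and $\expi(6,41)=3e^{-y_2}$, where
$$y_k=\frac{\log(3/2)}{k+\theta}\qquad\text{and}\qquad\theta=\frac{\log(3/2)}{\log3}.$$
The number $\theta$ is transcendental, so $y_0=\log3$, $y_1$ and $y_2$ are linearly independent over $\Q$. Also $\theta y_k=\log(3/2)-ky_k$. The six exponentials theorem now shows that \emph{at least one of $\expi(4,15)$ and $\expi(6,41)$ is transcendental}. We cannot prove this for either number separately.

\section{Appendix}

We use the notation of Section~\ref{seccon}. For $i<R$, let $\delta_i=a_i-a_{i+1}\ge0$ and
$$g_i=A_{i+1}-A_i=(0,\dots,0,\,1,\,-\delta_i-1,\,-\delta_i,\dots,-\delta_i),$$
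where the entry $1$ is in position $i$. The $g_i$ are linearly independent, so $A$ is injective on vectors with sum zero.

\medskip
\noindent{\bf Proof of Lemma~\ref{basic}.}
(i) The numbers $\mu_i=a_i+1-m_i$ satisfy $\mu_R=1$ and $1/\mu_i=1+1/(\delta_i+\mu_{i+1})$. When $\delta_i=0$ this reads $1/\mu_i=1+1/\mu_{i+1}$. So the odd-length expansion of $\mu_1$ lists, alternately, the lengths of the runs of equal values in $a_1,\dots,a_R$ and the gaps between consecutive values. The value $b_j-1$ therefore occurs $k_j$ times, which proves (i).

(ii) We use induction on $R$, the case $R=1$ being clear. We have $x\cdot A_1=a_1r+r_2=mr$. For $i\ge2$, the induction hypothesis and $m_2r_2=(a_1+2)r_2-r$ give $x\cdot A_i=(a_1+1)(r-r_2)+m_2r_2=mr$. It follows that $x\cdot g_i=0$, that is, $x_i=x_{i+1}+\delta_ir_{i+1}$. Hence $a_1-a_R=\sum_i\delta_i<x_1\le r$.

(iii) Let $\log(a_i+1)-\kappa_i$ be the maximum over probability vectors supported on $\{i,\dots,R\}$. Then $\kappa_R=\alpha(a_R)$. For $i<R$, put $\beta_i=\log\frac{a_i+1}{a_{i+1}+1}+\kappa_{i+1}$. Giving mass $\zeta$ to the index $i$, we find
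$$\kappa_i=\min_{0\le\zeta\le1}\big(\alpha(a_i)\zeta^2+\beta_i(1-\zeta)^2\big).$$
By induction $\beta_i>0$, so the minimum is attained with $0<\zeta<1$, and $1/\kappa_i=1/\alpha(a_i)+1/\beta_i$. Grouping equal values of $a_i$, as in (i), shows that $\kappa_1$ is the continued fraction in the definition of $\Phi(m)$.

(iv) We claim that every blow-up on $k\ge1$ vertices has a vertex of degree less than $m(k-1)+1$, and hence at most $\lceil m(k-1)\rceil$. Deleting such vertices in turn gives $S(G)\le\ell_m(k)$. The claim is clear for $R=1$. For $R>1$, shift so that $0<m<1$, and suppose that $k'$ vertices lie outside the first part. If $k'<m(k-1)+1$, then the first part is nonempty and its vertices have degree $k'$. Otherwise $k'\ge1$ and $m(k-k')\le(1-m)(k'-1)$. By induction on $R$, some vertex outside the first part has degree less than
$$k-k'+m_2(k'-1)+1=m(k-1)+1+\frac{1-m}m\big(m(k-k')-(1-m)(k'-1)\big)\le m(k-1)+1.$$
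This proves the claim.

Adding a vertex to part $j$ of the $k$-vertex blow-up with size vector $u$ increases the sum by $(Au)_j$. By (ii), the average of these increments with probabilities $x_j/r$ is $mk$. So we can greedily build an $r$-vertex blow-up with sum $\ell_m(r)$. Let $u$ be its size vector. Each $(Au)_j$ is at most $\ell_m(r+1)-\ell_m(r)=mr$, so all of them equal $mr$. Then $Au=Ax$, and so $u=x$. Hence the size vector $x+e_j$ gives the sum $\ell_m(r+1)$.
\qed

\medskip
\noindent{\bf Proof of Lemma~\ref{lattice}.}
Subtract integer multiples of $g_1,\dots,g_{R-1}$ from $z-A_1$ to clear its first $R-1$ entries. What remains is orthogonal to $x$, so it is zero. This gives $\lambda$, which is unique by the injectivity noted above.

The rest is a form of Selling's formula for lattices with an obtuse superbase (see~\cite{CS}), which we verify directly. Use the inner product $(u,v)=\sum_jx_ju_jv_j$. Then $\|g_i\|^2=x_i+x_{i+1}+c_i$, where $c_i=2\delta_ix_{i+1}+\delta_i^2r_{i+1}\ge0$. Since $x\cdot g_k=0$, we have $(g_i,g_{i+1})=-x_{i+1}$, and $(g_i,g_k)=0$ for $k>i+1$. Hence
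$$\|A_k-A_i\|^2=x_i+x_k+\sum_{i\le l<k}c_l\qquad\text{for }i<k.$$
Let $T_l=\lambda_1+\dots+\lambda_l$. As $\sum_i\lambda_i=1$, the left side of (\ref{selling}) equals
$$-\sum_{i<k}\lambda_i\lambda_k\|A_k-A_i\|^2=\sum_jx_j\lambda_j(\lambda_j-1)+\sum_{l<R}c_lT_l(T_l-1).$$
Every term on the right is nonnegative, because the $\lambda_j$ and $T_l$ are integers. Since $x_j\ge1$, this proves (\ref{selling}). If $z$ is not a row of $A$, then some $\lambda_j\notin\{0,1\}$, and $\lambda_j(\lambda_j-1)\ge2$.
\qed

\medskip
\noindent{\bf Proof of Lemma~\ref{floor}.}
Both sides vanish when $k=1$. Passing from $k$ to $k+1$ increases the left side by $\lfloor mk\rfloor+1$, which is the new value of $j$. If $j$ does not change, the right side also increases by $j$. If $j$ becomes $j+1$, then $m(k-1)<j\le mk$, so $\lfloor m'j\rfloor=2j-\lceil j/m\rceil=2j-k$. The right side then increases by $(2j-k+1)+(k-j)=j+1$.
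\qed

\begin{thebibliography}{99}

\bibitem{BT} J.~A. Bondy and Zs. Tuza, \emph{A weighted generalization of Tur\'an's theorem}, J. Graph Theory \textbf{25} (1997), 267--275.

\bibitem{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Low-dimensional lattices VI. Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London Ser. A \textbf{436} (1992), 55--68.

\bibitem{DFT} A.~N. Day, V. Falgas-Ravry and A. Treglown, \emph{Extremal problems for multigraphs}, J. Combin. Theory Ser. B \textbf{154} (2022); arXiv:2011.01626.

\bibitem{FR} V. Falgas-Ravry, \emph{On an extremal problem for locally sparse multigraphs}, European J. Combin. (2024); arXiv:2101.03056.

\bibitem{FMSS} V. Falgas-Ravry, A. Mond, R. Sarkar and V. Souza, \emph{On problems in extremal multigraph theory}, arXiv:2505.14281.

\bibitem{FK} Z. F\"uredi and A. K\"undgen, \emph{Tur\'an problems for integer-weighted graphs}, J. Graph Theory \textbf{40} (2002), 195--225.

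\bibitem{Kh} A.~Ya. Khinchin, \emph{Continued Fractions}, University of Chicago Press, 1964.

\bibitem{Lang} S. Lang, \emph{Introduction to Transcendental Numbers}, Addison-Wesley, 1966.

\bibitem{MT1} D. Mubayi and C. Terry, \emph{An extremal graph problem with a transcendental solution}, Combin. Probab. Comput. \textbf{28} (2019); arXiv:1607.07742.

\bibitem{MT2} D. Mubayi and C. Terry, \emph{Extremal theory of locally sparse multigraphs}, SIAM J. Discrete Math. \textbf{34} (2020); arXiv:1608.08948.

\end{thebibliography}

\end{document}
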